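\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\title{Symplectic and orthogonal integrals for sums of divisor functions via partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{KL2}, Kuperberg and Lal\'in determined the order of growth, and the piecewise polynomial shape of the leading coefficient, of two matrix integrals that govern variances of the divisor function over $\F_q[T]$. We give one short argument that yields both results for both the symplectic and the orthogonal group. It uses partial fractions in one variable in place of symmetric functions, Ehrhart theory, and the asymptotics of $2k$-fold contour integrals. The argument is exact, and it also identifies a parity condition needed in the symplectic polynomiality theorem.
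\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to give an elementary account of two matrix integrals attached to the $k$-fold divisor function $d_k$. In \cite{KR3}, Keating, Rodgers, Roditty-Gershon, and Rudnick express variances of sums of $d_k$ over $\F_q[T]$, as $q\to\infty$, through an integral over $\mathrm U(N)$. They show that it grows like $N^{k^2-1}$, with a piecewise polynomial leading coefficient. Kuperberg and Lal\'in \cite{KL1,KL2} find arithmetic variances that lead instead to
\[
I^S_{d_k,2}(n;N)=\int_{\mathrm{Sp}(2N)}|e_n(U)|^2\,\mathrm dU,\qquad
I^O_{d_k,2}(n;N)=\int_{\mathrm{O}(2N+1)}|e_n(U)|^2\,\mathrm dU,
\]
where $e_n(U)$ is the coefficient of $x^n$ in $\det(1+Ux)^k$. Their conjectures over number fields rest on their description of these integrals. It says that the integrals are polynomials of degree $2k^2\pm k-2$ in $N$ when $n$ is a fixed multiple $c$ of the matrix size \cite[Theorems 1.1 and 1.5]{KL2}, and that the leading coefficients $\gamma^S_{d_k,2}(c)$ and $\gamma^O_{d_k,2}(c)$ are piecewise polynomial \cite[Theorems 1.2 and 1.6]{KL2}. These four theorems are our subject.

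We give every Haar measure total mass $1$, and treat the two groups together with the following notation.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
 & \text{symplectic case } (k\ge1) & \text{orthogonal case } (k\ge 2)\\ \hline
\text{matrix size } L\ge 1 & 2N & 2N+1\\
I(n,L) & I^S_{d_k,2}(n;N) & I^O_{d_k,2}(n;N)\\
h & \binom{k+1}{2} & \binom k2\\
d=2h+k^2-2 & 2k^2+k-2 & 2k^2-k-2\\
\text{basic intervals} & [\frac j2,\frac{j+1}2],\ j=0,\dots,2k-1 & [j,j+1],\ j=0,\dots,k-1
\end{array}
\]

\begin{thm}\label{thm:main}
For each basic interval $J$ there are polynomials $P_J$ and $Q_J$, of total degrees at most $d$ and $d-k^2$ respectively, such that
\begin{equation}\label{eq:main}
I(n,L)=P_J(n,L)+(-1)^nQ_J(n,L)\qquad\text{whenever } n/L\in J.
\end{equation}
Hence
\begin{equation}\label{eq:asymp}
I(n,L)=\gamma(n/L)L^d+O_k(L^{d-1})\qquad (0\le n\le kL),
\end{equation}
where $\gamma$ is continuous and is a polynomial of degree at most $d$ on each basic interval. Moreover, $\gamma(c)=\gamma(k-c)>0$ for $0<c<k$, and on the first basic interval
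\begin{equation}\label{eq:first}
\gamma(c)=\binom{2h-2}{h-1}\frac{c^d}{2^{2h-1}d!}.
\end{equation}
\end{thm}

Thus $\gamma$ is $\gamma^S_{d_k,2}$ or $\gamma^O_{d_k,2}$; we set $\gamma(c)=0$ for $c>k$, where the integrals vanish. The theorems of Kuperberg and Lal\'in take the following form.

\begin{cor}\label{cor:ray}
Let $0<c<k$ be rational with reduced denominator $b$, and let the size $L$ run over multiples of $b$. If $b$ is odd, as it must be in the orthogonal case, then $I(cL,L)$ is a polynomial in $N$ of degree exactly $d$. If $b$ is even, the same holds on each of the progressions $L\equiv 0$ and $L\equiv b \pmod{2b}$. The leading term is always $\gamma(c)L^d$.
\end{cor}

\begin{cor}\label{cor:pieces}
There are polynomials $g_{a,b}$ such that, for all $c\ge0$,
\begin{equation}\label{eq:gab}
\gamma(c)=\sum_{\substack{0\le b\le c\\ 0\le a\le 2c-b}}g_{a,b}(c).
\end{equation}
They can all be taken of degree exactly $d$, except that $g_{1,0}$ is necessarily zero in the orthogonal case.
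\end{cor}

\begin{rem}
The statements in \cite{KL2} do not carry these restrictions, but none of them can be removed. In particular, \cite[Theorem 1.1]{KL2} does not hold as stated when $b$ is even: for $k=1$ and $c=\frac12$ the integral equals $\lfloor N/2\rfloor+1$, by \eqref{eq:stable} below or by \cite[Section 4.1]{KL2}. Also, $I(cL,L)=1$ when $c=0$ or $c=k$, and the orthogonal integral with $k=1$ equals $1$ for $0\le n\le L$.
\end{rem}

\begin{rem}
In the orthogonal case, Theorem \ref{thm:main} shows that no transition occurs at the half-integers. For instance, $\gamma^O_{d_2,2}(c)=\min(c,2-c)^4/48$ on all of $[0,2]$. (The computations in \cite{KL2} give $\mathrm O(2N+1)$ mass $2$.) In both cases, \eqref{eq:first} shows that the largest degree of a piece of $\gamma$ is exactly $d$. We do not claim that every piece has this degree. The first interval is also treated in \cite[Propositions 4.2 and 8.2]{KL2}, and the symplectic constant in \eqref{eq:first} is computed in \cite[Section 2]{KL3}.
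\end{rem}

Following \cite{KR3}, the proofs in \cite{KL2} count Young tableaux as lattice points to obtain the degree. They then analyze a $2k$-fold contour integral to obtain the shape of $\gamma$, and they do this for each group in turn. We start from the same classical average of characteristic polynomials, written as a finite sum in which each term has $d+2$ binomials in its denominator. Extracting one coefficient by partial fractions deletes one binomial. We extract two coefficients, and the $d$ binomials that remain produce a polynomial of degree at most $d$. To see that the leading term does not cancel, we show that $I(n,L)$ is monotone in $n$ up to the middle of its range.

The ingredients have precedents. Finite sums of this kind are used to compute the unitary integral in \cite[Section 8]{RS}, and to prove polynomiality of ``moments of moments'' by Bailey and Keating \cite{BK} and by Assiotis, Bailey, and Keating \cite{ABK}. As noted in \cite{AEN}, the last two papers find the degree by separate methods. Counting by iterated partial fractions is the method of Beck \cite{Beck}, and perturbing generically before taking a constant term is the usual way to evaluate Brion's formula \cite{Brion}. For general quasi-polynomiality theorems derived from fixed point formulas, see Szenes and Vergne \cite{SV}. We quote none of these results: the only facts we assume about Haar measure are the Weyl integration formula and the orthogonality of characters.

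Section \ref{sec:lemmas} contains three short lemmas. In Section \ref{sec:fractions} we extract the coefficients and prove Theorem \ref{thm:main} and its corollaries, apart from the fact that the symplectic $g_{1,0}$ has degree exactly $d$, rather than at most $d$. That fact, which is used nowhere else, is checked in Section \ref{sec:jump}.

\section{Some results on matrix averages and rational functions}\label{sec:lemmas}

Since $\mathrm O(2N+1)=\mathrm{SO}(2N+1)\times\{\pm1\}$ and $e_n(-U)=\pm e_n(U)$, we may compute $I(n,L)$ over $G=\mathrm{Sp}(L)$ or $G=\mathrm{SO}(L)$. Let $E$ be the set of pairs $(i,j)$ with $1\le i\le j\le 2k$ in the symplectic case, and with $1\le i<j\le 2k$ in the orthogonal case. In both cases $\#E=d+2$.

The first lemma is the classical autocorrelation formula; see \cite{CFKRS,BG}. For completeness we include the standard proof by orthogonal polynomials, as in \cite{BH}.

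\begin{lem}\label{lem:average}
For $A\subseteq\{1,\dots,2k\}$, let $\epsilon_i=-1$ if $i\in A$ and $\epsilon_i=1$ otherwise. Then
\[
\int_G\prod_{i=1}^{2k}\det(1+Ux_i)\,\mathrm dU=\sum_A T_A,\qquad
T_A:=\prod_{i\in A}x_i^L\prod_{(i,j)\in E}\frac1{1-x_i^{\epsilon_i}x_j^{\epsilon_j}}.
\]
\end{lem}

\begin{proof}
Put $\delta=2$ in the symplectic case and $\delta=1$ in the orthogonal case. The eigenvalues of $U$ are $e^{\pm \mathrm i\phi_1},\dots,e^{\pm\mathrm i\phi_N}$, together with $1$ when $L$ is odd. Write $u_\ell=2\cos\phi_\ell$ and $\Delta(z)=\prod_{i<j}(z_j-z_i)$. By Weyl's formula, the angles have density proportional to $\Delta(u)^2\prod_\ell\sin^2(\delta\phi_\ell/2)$ on $[0,\pi]^N$. The monic orthogonal polynomials for this weight are $\pi_m(2\cos\phi)=\sin((m+\frac\delta2)\phi)/\sin(\frac\delta2\phi)$, that is,
\[
\pi_m(x+x^{-1})=\sum_{w\in\{x,\,x^{-1}\}}\frac{w^{-m}}{1-w^\delta}.
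\]
Let $X_i=x_i+x_i^{-1}$. The product $\Delta(u)\Delta(X)\prod_{i,\ell}(X_i-u_\ell)$ is the Vandermonde determinant of $(u,X)$, which we write with columns $\pi_0,\dots,\pi_{N+2k-1}$. Expand it along the first $N$ rows and integrate against $\Delta(u)$ times the weight. By orthogonality only the minor on $\pi_0,\dots,\pi_{N-1}$ survives, so
\[
\int_G\prod_{i,\ell}(X_i-u_\ell)\,\mathrm dU=\frac{\det[\pi_{N+j-1}(X_i)]}{\Delta(X)}
=\sum_A\prod_i\frac{w_i^{-N}}{1-w_i^\delta}\prod_{i<j}\frac1{1-w_iw_j},
\]
where $w_i=x_i^{\epsilon_i}$. The second equality uses linearity in each row and the identity $X_j-X_i=(w_j^{-1}-w_i^{-1})(1-w_iw_j)$. To obtain the average of $\prod_i\det(1-Ux_i)$, multiply by $\prod_i x_i^N$, and also by $\prod_i(1-x_i)$ when $L$ is odd. Since $(1-x)/(1-x^{-1})=-x$, replacing each $x_i$ by $-x_i$ gives the result.
\end{proof}

We write $[z^p]$ for the coefficient of $z^p$ in the Laurent expansion at $z=0$. Iterated brackets are applied from right to left. The next lemma says that extracting a coefficient deletes one factor.

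\begin{lem}\label{lem:delete}
Let $R(z)=\prod_\nu(1-s_\nu z^{m_\nu})^{-1}$ be a finite product, with $m_\nu\in\Z$ and with nonzero $s_\nu$ in a field $K$ of characteristic zero. Suppose that the zeros of the binomials $1-s_\nu z^{m_\nu}$ are distinct and lie in $K$. If $p<0$, then $[z^p]R=0$. If $p\ge0$ and some $m_\nu$ is positive, then
\[
[z^p]R=\sum_{\nu:\,m_\nu\ne0}\ \sum_{\rho:\,s_\nu\rho^{m_\nu}=1}\frac{\rho^{-p}}{m_\nu}\prod_{\mu\ne\nu}\frac1{1-s_\mu\rho^{m_\mu}}.
\]
\end{lem}

\begin{proof}
Every factor of $R$ is regular at $0$ and at $\infty$, and a factor with $m_\nu>0$ vanishes at $\infty$. This gives the first claim. It also shows that, in the second, the finite residues of $z^{-p-1}R(z)$ add up to zero, which is the stated formula.
\end{proof}

The last lemma replaces the computation of a volume. Its proof is the usual argument for the injectivity of the Lefschetz operator on an exterior algebra \cite[Section 1.2]{Huy}.

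\begin{lem}\label{lem:monotone}
We have $I(n,L)=I(kL-n,L)$, and $I(n,L)\le I(n+1,L)$ if $0\le 2n<kL$.
\end{lem}

\begin{proof}
Let $W$ be the direct sum of $k$ copies of $\C^L$, so that $e_n(U)$ is the trace of $U$ on $\Lambda^nW$. Since $U$ is unitary, $|e_{kL-n}(U)|=|e_n(U)|$, which gives the symmetry. By orthogonality of characters, $I(n,L)$ is the dimension of the space of $G$-invariants in $\Lambda^nW\otimes\Lambda^nW^*\subseteq\Lambda^{2n}(W\oplus W^*)$.

Let $(w_j)$ be a basis of $W$, and let $\Omega$ be multiplication by the invariant element $\sum_jw_j\wedge w_j^*$. It suffices to show that $\Omega$ is injective in degree $2n<kL$. View $\Lambda(W\oplus W^*)$ as the tensor product of $kL$ spaces with orthonormal bases $1,\,w_j,\,w_j^*,\,w_j\wedge w_j^*$. Then $\Omega=\sum_j\Omega_j$, where $\Omega_j$ acts on the $j$th factor alone, and $\Omega_j^*\Omega_j-\Omega_j\Omega_j^*$ multiplies these four vectors by $1,0,0,-1$. Summing over $j$ gives $\|\Omega v\|^2-\|\Omega^*v\|^2=(kL-2n)\|v\|^2$ for $v$ of degree $2n$, and injectivity follows.
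\end{proof}

\section{A partial fractions approach in both cases}\label{sec:fractions}

In Lemma \ref{lem:average}, take $x_j=xe^{jt}$ for $j\le k$ and $x_j=ye^{jt}$ for $j>k$. Since $e_n(U)$ is real,
\begin{equation}\label{eq:sumA}
I(n,L)=\sum_AC_A(n,L),\qquad C_A(n,L):=[t^0][x^n][y^n]\,T_A.
\end{equation}
Suppose that $A$ has $a$ elements in $\{1,\dots,k\}$ and $b$ elements in $\{k+1,\dots,2k\}$, and let $\lambda$ be the sum of its elements. Then
\begin{equation}\label{eq:TA}
T_A=e^{\lambda Lt}x^{aL}y^{bL}\prod_{\nu\in E}\frac1{1-e^{\theta_\nu t}x^{\alpha_\nu}y^{\beta_\nu}},
\end{equation}
where $\theta_{(i,j)}=\epsilon_ii+\epsilon_jj\ne0$. For the $k^2$ \emph{mixed} pairs, those with $i\le k<j$, we have $(\alpha_\nu,\beta_\nu)=(\epsilon_i,\epsilon_j)$. For the other pairs, $(\alpha_\nu,\beta_\nu)$ is $(\pm2,0)$, $(0,\pm2)$, or $(0,0)$.

\begin{prop}\label{prop:term}
Let $J$ be a basic interval, and let $c=n/L$ range over $J$ with its right endpoint removed. Then $C_A(n,L)=P(n,L)+(-1)^nQ(n,L)$ for some polynomials with $\deg P\le d$ and $\deg Q\le d-k^2$. Moreover, $C_A(n,L)=0$ unless $(a+b)L$ is even, $b\le c$, and $a+b\le 2c$.
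\end{prop}

\begin{proof}
If $(a+b)L$ is odd, then $T_A$ changes sign under $(x,y)\mapsto(-x,-y)$, so $C_A=0$. Assume that $(a+b)L$ is even, and note that $c<k$.

\emph{Reduction to simple poles.} Regard the $\theta_\nu$ in \eqref{eq:TA} as arbitrary nonzero real parameters. Expanding geometric series shows that $[x^n][y^n]T_A$ is $e^{\lambda Lt}$ times a Laurent polynomial in the $e^{\theta_\nu t}$, divided by the factors $1-e^{\theta_\nu t}$ with $\alpha_\nu=\beta_\nu=0$. So each $C_A(n,L)$ is continuous in the parameters. The functions of $(n,L)$ of the required shape form a finite-dimensional vector space, which is therefore closed under pointwise limits. Hence we may assume that the $\theta_\nu$ are linearly independent over $\Q$. For real $t\neq0$, this makes the zeros distinct in both applications of Lemma \ref{lem:delete} below.

\emph{The coefficient of $y^n$.} We need $[y^{n-bL}]$ of the product in \eqref{eq:TA}, which is zero if $c<b$. If $c\ge b$, then $b<k$, so some $j>k$ lies outside $A$, and the pair $(1,j)$ has $\beta=1$. Thus Lemma \ref{lem:delete} applies over $\R(x)$. In each resulting term, one factor $\nu$ is deleted and $y$ is replaced by one of its zeros,
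\[
y=\pm e^{-\theta_\nu t/\beta_\nu}x^m,\qquad m=-\alpha_\nu/\beta_\nu\in\{0,1,-1\}.
\]
The minus sign occurs only if $m=0$. The binomial indexed by $\mu\neq\nu$ becomes
\begin{equation}\label{eq:remaining}
1-(\pm1)^{\beta_\mu}e^{(\theta_\mu-\beta_\mu\theta_\nu/\beta_\nu)t}\,x^{\alpha_\mu+m\beta_\mu}.
\end{equation}
The exponent of $x$ here is $0$, $\pm1$, or $\pm2$, and in the last case the sign $(\pm1)^{\beta_\mu}$ is $1$. So all the zeros of \eqref{eq:remaining} are real.

\emph{The coefficient of $x^n$.} We now need $[x^p]$ of the reciprocal of the product of the binomials \eqref{eq:remaining}, where $p=n-aL+m(n-bL)$. This is zero if $p<0$. If $p\ge0$, then some pair $\mu$ has positive exponent $\alpha_\mu+m\beta_\mu$, as we now check. Such a pair is not $\nu$, whose exponent is zero.
\begin{itemize}
\item If $m=0$, then $p=(c-a)L$, so $a<k$. For any $i\le k$ outside $A$, the pair $(i,2k)$ has exponent $1$.
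\item If $m=1$, then $p=(2c-a-b)L$, so $a+b<2k$. The complement of $A$ is nonempty, and has even size in the orthogonal case. It therefore contains both entries of a pair in $E$, and this pair has exponent $2$.
\item If $m=-1$, then $p=(b-a)L$. The indices $i\le k$ outside $A$, together with the indices $j>k$ in $A$, form a set of size $k-a+b\ge k$. As $k\geq2$ in the orthogonal case, this set contains both entries of a pair in $E$, and this pair has exponent $2$.
\end{itemize}
Thus Lemma \ref{lem:delete} applies again and deletes a second factor. Which terms occur depends only on which of the inequalities
\begin{equation}\label{eq:walls}
c\ge b,\qquad c\ge a,\qquad 2c\ge a+b,\qquad b\ge a
\end{equation}
hold. This does not change in our range of $c$, since $a+b$ is even in the orthogonal case. A term can occur only if the first inequality and one of the others hold, and then $2c\ge a+b$. This proves the vanishing statement.

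\emph{The coefficient of $t^0$.} Each term is a constant multiple of
\[
e^{\lambda Lt}\,\xi^{aL-n}\eta^{bL-n}\prod_{\mu}\frac1{1-e^{\theta_\mu t}\xi^{\alpha_\mu}\eta^{\beta_\mu}},
\]
where $\mu$ runs over the $d$ remaining pairs, and $(\xi,\eta)=(\sigma e^{\kappa t},\sigma'e^{\kappa't})$, with $\sigma,\sigma'\in\{\pm1\}$, is a common zero of the two deleted binomials. As $(a+b)L$ is even, this equals
\[
(\sigma\sigma')^{n-aL}\,e^{\ell(n,L)t}\,F(t),
\]
where $\ell$ is a linear form and $F$ is a product of $d$ factors $(1\pm e^{\theta t})^{-1}$ with $\theta\ne0$. The function $F$ does not depend on $n$ or $L$, and its pole at $t=0$ has order at most $d$. Hence $[t^0]\,e^{\ell(n,L)t}F(t)$ is a polynomial in $n$ and $L$ of degree at most $d$.

If $\sigma\sigma'=1$, the term contributes to $P$. If $\sigma\sigma'=-1$, all $k^2$ mixed binomials equal $2$ at $t=0$. So none of them was deleted, and the pole of $F$ has order at most $d-k^2$. Since the parity of $L$ is fixed, the term contributes to $(-1)^nQ$.
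\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Summing Proposition \ref{prop:term} over $A$ gives \eqref{eq:main} except at the right endpoint of $J$. By the symmetry in Lemma \ref{lem:monotone}, there is also such a formula valid except at the left endpoint. The two formulas coincide, because a polynomial that vanishes at all points of a coset of $(2\Z)^2$ in an open cone is zero. This proves \eqref{eq:main}.

For $c\in J$, let $\gamma(c)$ be the value at $(c,1)$ of the homogeneous part of $P_J$ of degree $d$. Then \eqref{eq:asymp} holds. It shows that the definitions agree at common endpoints and that $\gamma(c)=\gamma(k-c)$.

If $n/L$ lies in the interior of the first basic interval, then only $A=\varnothing$ contributes to \eqref{eq:sumA}, by Proposition \ref{prop:term}. Writing $Z(x,y)=(1-x^2)^{-h}(1-y^2)^{-h}(1-xy)^{-k^2}$, we get
\begin{equation}\label{eq:stable}
I(n,L)=[x^n][y^n]Z=\sum_{0\le m\le n/2}\binom{m+h-1}{h-1}^2\binom{n-2m+k^2-1}{k^2-1}.
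\end{equation}
The sum is a polynomial on each parity class of $n$, so by \eqref{eq:main} this identity extends to the endpoints. As $n\to\infty$, the sum is asymptotic to
\[
\frac{n^d}{(h-1)!^2(k^2-1)!}\int_0^{1/2}u^{2h-2}(1-2u)^{k^2-1}\,\mathrm du=\binom{2h-2}{h-1}\frac{n^d}{2^{2h-1}d!},
\]
which proves \eqref{eq:first}. Finally, given $0<c<k$, choose $0<c_0<\min(c,k-c,\frac12)$. Lemma \ref{lem:monotone} and \eqref{eq:asymp} give $\gamma(c)\ge\gamma(c_0)>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ray}]
If $b$ is odd, the parity of $n=cL$ is determined by that of $L$, and so is fixed. If $b$ is even, it is determined by $L$ modulo $2b$. Once this parity is fixed, \eqref{eq:main} is a polynomial in $L$, and hence in $N$, with leading term $\gamma(c)L^d\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pieces}]
For $j\ge0$, let $\gamma_j$ be the polynomial that equals $\gamma$ on $[\frac j2,\frac{j+1}2]$, and put $\gamma_{-1}=0$. A pair $(a,b)$ appears in \eqref{eq:gab} exactly when $2c\ge\max(2b,a+b)$. So \eqref{eq:gab} is equivalent to
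\[
\sum_{\max(2b,\,a+b)=j}g_{a,b}=\gamma_j-\gamma_{j-1}\qquad(j\ge0).
\]
For $j\ge2$ the sum contains at least the two pairs $(j,0)$ and $(j-1,1)$. The right-hand side has degree at most $d$, so it can be split into summands of degree exactly $d$. For $j=0$ we get $g_{0,0}=\gamma_0$, which has degree $d$ by \eqref{eq:first}. For $j=1$ we get $g_{1,0}=\gamma_1-\gamma_0$. This is zero in the orthogonal case, and it has degree $d$ in the symplectic case by Proposition \ref{prop:jump} below.
\end{proof}

\section{The first transition in the symplectic case}\label{sec:jump}

It remains to check that one coefficient is nonzero.

\begin{prop}\label{prop:jump}
In the symplectic case, the coefficient of $c^d$ in $\gamma_1(c)-\gamma_0(c)$ is nonzero.
\end{prop}

\begin{proof}
Let $2n-L$ and $L-n$ both be large in terms of $k$. By Proposition \ref{prop:term}, only $A=\varnothing$ and $A=\{i\}$ with $i\le k$ contribute to \eqref{eq:sumA}. The term $C_\varnothing=[x^n][y^n]Z$ accounts for $\gamma_0$, so we need the coefficient of $n^d$ in $D=\sum_{i\le k}C_{\{i\}}$. By the definition of $T_A$,
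\[
T_{\{i\}}=-T_\varnothing\Res_{z=x_i}\frac{z^{L+2k+1}}{1-z^2}\prod_{j=1}^{2k}\frac{1-zx_j}{z-x_j}.
\]
For small $t$, the operation $[x^n][y^n]$ is an integral over $|x|=\frac12$, $|y|=\frac14$. We may therefore sum over $i\le k$ and let $t\to0$, to find that $D=[x^n][y^n]R$ with
\[
R(x,y)=-Z(x,y)\Res_{z=x}\frac{z^{L+2k+1}}{1-z^2}\left(\frac{(1-zx)(1-zy)}{(z-x)(z-y)}\right)^k.
\]

The function $x^{-L}R$ is a polynomial in $L$ with fixed rational functions as coefficients. As $n$ is large, $[y^n]R$ is minus the sum of the residues of $y^{-n-1}R$ at $y=x,\,1/x,\,1,\,-1$. The last three vanish at $x=0$ to order at least $L-O_k(1)>n$, so they do not contribute to $D$. The first has no finite poles other than $x=0,\pm1$, and it has degree at most $L-n+O_k(1)<n$ in $x$. Using the residue theorem again, together with $R(-x,-y)=R(x,y)$, we obtain
\[
D=2\Res_{x=1}\Res_{y=x}\,(xy)^{-n-1}R(x,y).
\]
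With $(x,y,z)=(e^{-r},e^{-s},e^{-w})$, this reads
\[
D=\Res_{r=0}\Res_{s=r}\Res_{w=r}\frac{e^{n(r+s)-Lw}H(r,s,w)}{(rs)^h(r+s)^{k^2}w}\left(\frac{(r+w)(s+w)}{(r-w)(s-w)}\right)^k,
\]
where $H$ is holomorphic and nonzero at the origin and does not depend on $n$ or $L$. Only the homogeneous part of degree $-3$ contributes to the iterated residue. Thus $D$ is a polynomial in $n$ and $L$, and its coefficient of $n^d$ is found by replacing $e^{n(r+s)-Lw}H$ with $H(0)(r+s)^d/d!$.

Now substitute $s=r\frac{1-u}{1+u}$ and $w=r\frac{1-\zeta}{1+\zeta}$, so that
\[
\frac{(r+s)^{2h-2}}{(rs)^h}\,\mathrm ds=-\frac{4^h\,\mathrm du}{2r(1-u^2)^h},\qquad \frac{\mathrm dw}{w}=-\frac{2\,\mathrm d\zeta}{1-\zeta^2}.
\]
The coefficient becomes a nonzero multiple of
\begin{equation}\label{eq:last}
\Res_{u=0}\frac{B(1/u)}{(1-u^2)^h},\qquad\text{where}\quad B(v)=[\zeta^{k-1}]\,\frac1{1-\zeta^2}\left(\frac{\zeta-v}{1-v\zeta}\right)^k.
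\end{equation}
We have $B(0)=0$ and
\[
B'(v)=-k\,[\zeta^{k-1}]\frac{(\zeta-v)^{k-1}}{(1-v\zeta)^{k+1}}=-k\sum_{m=0}^{k-1}(-1)^m\binom{k-1}m\binom{k+m}mv^{2m}.
\]
Hence the residue in \eqref{eq:last} equals $-k\sum_{m=0}^{k-1}(-1)^m\tau_m$, where
\[
\tau_m=\frac1{2m+1}\binom{k-1}m\binom{k+m}m\binom{h+m-1}m.
\]
For $1\le m\le k-1$ we have $k^2-m^2\ge2m+1$ and $h+m-1\ge m(m+5)/2$, so
\[
\frac{\tau_m}{\tau_{m-1}}=\frac{(k^2-m^2)(h+m-1)(2m-1)}{m^3(2m+1)}\ge\frac{(m+5)(2m-1)}{2m^2}>1.
\]
An alternating sum of strictly increasing positive numbers is nonzero, and the proposition follows.
\end{proof}

\end{document}
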